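\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\newcommand{\accept}{\textsc{Accept}}
\newcommand{\reject}{\textsc{Reject}}

\title{A Short Proof of Optimal Testing for Properties of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many samples does it take to decide whether an unknown distribution $p$ has
a prescribed shape? Acharya, Daskalakis and Kamath answered this for five basic
classes by way of one theorem: $O(\sqrt n/\ve^2)$ samples tell whether $p$ is
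close to a known distribution in $\chi^2$-distance or far from it in total
variation. We give short, self-contained proofs of this theorem and of the five
testers, with the same or better sample and time bounds.
\begin{itemize}
\item The $\chi^2$ test is analyzed by applying the formula for the variance of
a sample mean twice.
\item Mixing with a suitable known distribution turns a coordinatewise box of
total width $\ve$ into part of a $\chi^2$-ball of radius $\ve^2/2$. It therefore
suffices to learn a pointwise confidence band for $p$.
\item One such band serves for unimodality, log-concavity and monotone hazard
rate. It replaces three learning algorithms and two modified versions of the
$\chi^2$ test.
\end{itemize}
We also prove the matching lower bounds.
\end{abstract}

\section{Introduction}

Before relying on a model, one would like to check it against the data. When the
model is a class of discrete distributions and data are scarce, this leads to
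the following problem.

\begin{center}
\framebox{\begin{minipage}{13.5cm}
Fix a class $\cC$ and $\ve>0$. Using as few samples from an unknown distribution
$p$ as possible, accept if $p\in\cC$ and reject if $\dtv(p,\cC)\ge\ve$.
\end{minipage}}
\end{center}

Acharya, Daskalakis and Kamath~\cite{ADK15} solved it optimally, for $\ve$ not
too small, for monotone, unimodal, log-concave, monotone hazard rate (MHR) and
product distributions. They learn a hypothesis $q$ that is close to $p$ in
$\chi^2$-distance whenever $p\in\cC$, and then test $p$ against $q$. That test is
their central theorem. Its proof uses Poisson sampling, fourth moments, and a
separate treatment of light elements. For the unimodal, log-concave and MHR
classes the learning step succeeds only on part of the domain. Each of these
classes then gets its own learner, and the test has to be modified, once to
ignore a known set and once to survive an unknown bad interval.

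\paragraph{Our Contributions.}
We reprove these results with less machinery.
\begin{enumerate}
\item We prove the central theorem \cite[Theorems 1 and 2]{ADK15}, including its
running time, in Section~\ref{sec:test}. The analysis is
Lemma~\ref{lem:var} followed by one use of Chebyshev's inequality.

\item We deduce in three lines a test for membership in a narrow box
(Corollary~\ref{cor:box}). From it we obtain a single tester for \emph{every}
class of unimodal distributions and \emph{every} class of MHR distributions,
using $O(\sqrt n/\ve^2+\log^2(n/\ve)/\ve^3)$ samples
(Theorem~\ref{thm:shape}). This implies \cite[Theorems 5, 7 and 8]{ADK15} and
improves their additive terms. The $\chi^2$ test is used unchanged. We need no
structure theorem for log-concave or MHR distributions, and no maximal
inequality.

\item We recover the testers for monotonicity on $[n]^d$ and for independence
\cite[Theorems 3 and 6]{ADK15}. Here the algorithms are essentially the original
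ones. The $d$-dimensional decomposition lemma is reduced to a count in one
dimension.

\item We derive the lower bounds \cite[Theorem 9]{ADK15} from one construction.
\end{enumerate}
The second item is the largest simplification. We do not reprove the proper
learning corollaries of~\cite{ADK15}, which the testers here do not need.

\paragraph{Related Work.}
The optimal bound for identity testing is due to Paninski~\cite{Pan08} and to
Valiant and Valiant~\cite{VV14}. Two simpler routes to the $\chi^2$-tolerant
version are known. Diakonikolas and Kane~\cite{DK16} split heavy elements and
call the $\ell_2$ tester of~\cite{CDVV14}, whose analysis then carries the
moment computation. Closest to Section~\ref{sec:test} is the work of De Palma,
Fanizza, Mowry and O'Donnell~\cite[Appendix A]{DFMO25}, which has a quantum
precursor in~\cite{BOW19}. The statistic we use is theirs. Their proof, which
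also covers non-identically distributed samples, expands the variance into
covariances of pairs of collisions. We avoid that expansion by conditioning on
half of the sample. Xie and Xie~\cite{XX20} prove a variance bound of the same
form for a split-sample weighted $\ell_2$ statistic. Mixing with the uniform
distribution comes from Goldreich~\cite{Gol16}; see also~\cite{DKW18}.

Unified testers for shape restrictions appear in~\cite{CDGR16,FLV16}, with
suboptimal sample complexity. Canonne, Diakonikolas and Stewart~\cite{CDS17} test
log-concavity by Fourier methods with $O(\sqrt n/\ve^2)+\tilde O(\ve^{-5/2})$
samples, which for that class is better than our bound. The histogram tester
of~\cite{CDKL22} deals with unknown bad intervals by detecting them. Confidence
bands for densities that are unimodal relative to a weight go back to Hengartner
and Stark~\cite{HS95}, geometric partitions to Birg\'e~\cite{Bir87}, and the
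$\chi^2$ analysis of the add-one estimator to~\cite{KOPS15}. To our knowledge,
the reduction from boxes to $\chi^2$-balls and the random marking of
Section~\ref{sec:shape} have not been used for these problems before.

\section{Preliminaries}

\begin{definition}
For distributions $p,q$ on a finite set, with the convention $0/0=0$,
\[
\dtv(p,q)=\tfrac12\|p-q\|_1,\qquad
\chi^2(p,q)=\sum_i\frac{(p_i-q_i)^2}{q_i}=\sum_i\frac{p_i^2}{q_i}-1 .
\]
\end{definition}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\|p-q\|_1^2\le\chi^2(p,q).
\end{equation}

\begin{definition}
An algorithm \emph{tests} $\cC$ if it accepts each $p\in\cC$, and rejects each
$p$ with $\dtv(p,\cC)\ge\ve$, with probability at least $2/3$.
\end{definition}

We use the following classes.
\begin{itemize}
\item A distribution on $[n]^d$ is \emph{monotone} if it is non-increasing in
each coordinate.
\item A sequence is \emph{unimodal} if it is non-decreasing up to some index and
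non-increasing from there on.
\item A non-negative sequence $g$ is \emph{log-concave} if its support is an
interval and $g_{i-1}g_{i+1}\le g_i^2$. Such a sequence is unimodal.
\item A distribution $p$ on $[n]$ is \emph{MHR} if $h_i=p_i/s_i$ is
non-decreasing, where $s_i=\sum_{j\ge i}p_j$ and we put $h_i=1$ when $s_i=0$.
Since $h_i=1-s_{i+1}/s_i$, this says that $s$ is log-concave. (The ratio
$p_i/s_{i+1}=h_i/(1-h_i)$ used in~\cite{ADK15} defines the same class.)
\end{itemize}

Throughout, $n\ge2$ and $\ve\in(0,1]$. We write $x=e^{\pm\delta}y$ for
$e^{-\delta}y\le x\le e^{\delta}y$. In running times, $d$ is a constant, and it
takes one step to operate on real numbers, to draw a uniform real, or to read an
entry of an explicit distribution. We use that linear programs can be solved in
polynomial time, and the Chernoff bound
$\Pr[|B-\mu|\ge t\mu]\le2e^{-t^2\mu/3}$ for a binomial $B$ of mean $\mu$ and
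$0<t\le1$.

\section{Overview}

\paragraph{Estimating $\chi^2$-distance.}
We count collisions between two independent samples, giving a collision at $i$
the weight $1/q_i$. Once one sample is fixed, this count is a sample mean over
the other, so its variance is easy to bound. Mixing $p$ and $q$ with the uniform
distribution keeps the weights below $4n$.

\paragraph{From a box to a ball.}
Mixing with any known distribution changes $\ell_1$ distances by a fixed factor,
but it can shrink $\chi^2$-distance far more. If we know error bars $e_i$ for the
entries of $p$, we mix with the distribution proportional to $e$.

\paragraph{Avoiding the mode.}
Cut the domain into intervals of equal mass. Where $p$ is monotone, its values on
an interval lie between its averages on the two neighboring intervals, and this
supplies the error bars. They can fail only on three intervals around the mode.
We do not look for these. We test a random twentieth of the intervals, which
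probably misses all three and still sees a constant fraction of any large
discrepancy.

\section{A Robust $\chi^2$-$\ell_1$ Identity Test}\label{sec:test}

\begin{theorem}\label{thm:identity}
Given an explicit distribution $q$ and samples from a distribution $p$, both on
$[n]$, Algorithm~\ref{alg:test} accepts if $\chi^2(p,q)\le\ve^2/2$ and rejects if
$\|p-q\|_1\ge\ve$, each with probability at least $0.99$. It uses
$O(\sqrt n/\ve^2)$ samples and time.
\end{theorem}

The next statement is \cite[Theorem 2]{ADK15}, with $\ve^2/2$ allowed in place of
$\ve^2/500$.

\begin{theorem}\label{thm:class}
Let $\cC$ be a class of distributions on $[n]$. Suppose we have samples from $p$
and an explicit $q$ such that
\begin{enumerate}
\item $\dtv(q,\cC)\le\ve/2$, and
\item if $p\in\cC$, then $\chi^2(p,q)\le\ve^2/2$.
\end{enumerate}
Then Algorithm~\ref{alg:test} accepts if $p\in\cC$ and rejects if
$\dtv(p,\cC)\ge\ve$, each with probability at least $0.99$, using
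$O(\sqrt n/\ve^2)$ samples and time.
\end{theorem}

Theorem~\ref{thm:class} follows from Theorem~\ref{thm:identity}, because
$\dtv(p,\cC)\ge\ve$ and the first condition force $\|p-q\|_1\ge\ve$.

\begin{algorithm}[h]
\caption{Weighted collision test}\label{alg:test}
\begin{algorithmic}[1]
\State Let $u$ be uniform on $[n]$, $p'=\frac34p+\frac14u$,
$q'=\frac34q+\frac14u$, and $m=\lceil6\cdot10^5\sqrt n/\ve^2\rceil$.
\State Draw two independent samples of size $m$ from $p'$, with empirical
distributions $x$ and $y$.
\State \accept{} if $\sum_i x_iy_i/q'_i-1\le\ve^2/2$. Otherwise \reject.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:var}
Suppose $q_i\ge1/(4n)$ for all $i$, and let $D=\chi^2(p,q)$. Let $x,y$ be the
empirical distributions of two independent samples from $p$ of size
$m\ge2K\sqrt n/\ve^2$, where $K\ge1$. Then $Z=\sum_ix_iy_i/q_i-1$ satisfies
\[
\E Z=D,\qquad \Var Z\le\frac3K(\ve^2+D)^2 .
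\]
\end{lemma}

\begin{proof}
We have $\E[Z\mid y]=\sum_iy_ip_i/q_i-1$, so $\E Z=D$. For a fixed vector $z$,
the sum $\sum_ix_iz_i/q_i$ is the mean of $m$ independent copies of $z_I/q_I$
with $I\sim p$. Its variance is therefore at most $V(z)/m$, where
$V(z)=\sum_ip_i(z_i/q_i-1)^2$. Apply this to $Z$ given $y$, and then to
$\E[Z\mid y]$:
\[
\Var Z=\E\Var[Z\mid y]+\Var\E[Z\mid y]\le\frac{\E V(y)+V(p)}m .
\]
Let $R^2=\sum_ip_i^2/q_i^2$. Since $\Var y_i\le p_i/m$, we have
$\E V(y)\le V(p)+R^2/m$. Since $p_i/q_i\le R$, we have $V(p)\le RD$. Thus
$\Var Z\le2D(R/m)+(R/m)^2$. Finally $R^2\le4n\sum_ip_i^2/q_i=4n(1+D)$, so
$R/m\le\ve^2\sqrt{1+D}/K\le(\ve^2+D)/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Let $D=\chi^2(p',q')$, and note that $p'-q'=\frac34(p-q)$. If
$\chi^2(p,q)\le\ve^2/2$, then $D\le\frac38\ve^2$, because $q'\ge\frac34q$. If
$\|p-q\|_1\ge\ve$, then $D\ge\frac9{16}\ve^2$ by~\eqref{eq:cs}. Apply
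Lemma~\ref{lem:var} to $p',q'$ with $K=3\cdot10^5$. By Chebyshev's inequality,
$|Z-D|\le(\ve^2+D)/30$ with probability at least $0.99$. Then $Z<0.43\ve^2$ in
the first case and $Z>0.51\ve^2$ in the second.

A draw from $p'$ costs at most one draw from $p$. Only sampled points contribute
to the sum, and two passes of radix sort in base $\lceil\sqrt n\rceil$ group them
in time $O(m)$.
\end{proof}

Mixing a second time gives the tool for Section~\ref{sec:shape}.

\begin{corollary}[Box test]\label{cor:box}
Let $q$ be an explicit distribution on $[n]$ and $e\ge0$ an explicit vector with
$\|e\|_1\le\eta$, where $\eta\in(0,1]$. With $O(\sqrt n/\eta^2)$ samples and
$\poly(n,1/\eta)$ time, one can accept if $|p_i-q_i|\le e_i$ for all $i$ and
reject if $\|p-q\|_1\ge2\eta$, each with probability at least $0.99$.
\end{corollary}

\begin{proof}
Enlarge $e$ until $r=e/\eta$ is a distribution, and apply
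Theorem~\ref{thm:identity} with $\ve=\eta$ to $(p+r)/2$ and $(q+r)/2$. In the
first case their $\chi^2$-distance is at most
$\sum_i(e_i/2)^2/(r_i/2)=\eta^2/2$. In the second their $\ell_1$ distance is at
least $\eta$.
\end{proof}

\section{Testing Monotonicity}\label{sec:mono}

\begin{theorem}\label{thm:mono}
For every $d\ge1$, monotonicity on $[n]^d$ can be tested with
\[
O\!\left(\frac{n^{d/2}}{\ve^2}
+\Big(\frac{d\log n}{\ve^2}\Big)^{d}\frac1{\ve^2}\right)
\]
samples, in time $O(n^{d/2}/\ve^2+\poly(\log n,1/\ve)^d)$.
\end{theorem}

As in the proof in~\cite{ADK15}, the constant in the second term is exponential
in $d$. We need a partition and an estimator; both lemmas are proved in
Appendix~\ref{app:mono}. For $\gamma\in(0,1]$, partition $[n]$ into
$O(\gamma^{-1}\log n)$ intervals according to the value of
$\lfloor\log_{1+\gamma}x\rfloor$. Products of $d$ such intervals are called
\emph{cells}.

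\begin{lemma}\label{lem:cells}
If $p$ is monotone, then $\sum_I|I|\max_Ip\le(1+\gamma)^d$, where $I$ ranges over
the cells.
\end{lemma}

\begin{lemma}\label{lem:addone}
Partition the domain of any distribution $p$ into $k$ sets $I$. Draw $m$ samples,
of which $N_I$ fall in $I$, and let $q=(N_I+1)/((m+k)|I|)$ on $I$. Then
\[
1+\E\chi^2(p,q)\le\Big(1+\frac km\Big)\sum_I|I|\max_Ip .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take $\gamma=\ve^2/(100d)$, and form $q$ on the $k$ cells from
$m=\lceil100k/\ve^2\rceil$ samples. Reject if $q$ is more than $\ve/2$ from
monotone in total variation. Otherwise apply Theorem~\ref{thm:class}.

If $p$ is monotone, the lemmas give $\E\chi^2(p,q)\le e^{\ve^2/50}-1\le\ve^2/25$.
So with probability at least $0.92$ we have $\chi^2(p,q)\le\ve^2/2$, and then
$\dtv(q,p)\le\ve/2$ by~\eqref{eq:cs}. This proves correctness. Averaging a
monotone distribution over each cell keeps it monotone and does not increase its
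distance from $q$. Hence the distance from $q$ to the class is given by a linear
program with $O(k)$ variables.
\end{proof}

\section{Testing Unimodality, Log-Concavity and Monotone Hazard Rate}
\label{sec:shape}

\begin{theorem}\label{thm:shape}
Let $\cC$ be any class of unimodal distributions on $[n]$, or any class of MHR
distributions on $[n]$. Then $\cC$ can be tested with
\[
O\!\left(\frac{\sqrt n}{\ve^2}+\frac{\log^2(n/\ve)}{\ve^3}\right)
\]
samples. For the classes of all unimodal, all log-concave and all MHR
distributions, the running time is $\poly(n,1/\ve)$.
\end{theorem}

If $n\le\ve^{-4}$, the second term is $O(\log^2(1/\ve)/\ve^3)$. Otherwise it is
$O(\sqrt n/\ve^2)$. This gives the following bound, which contains those of
\cite[Theorems 5, 7 and 8]{ADK15}.

\begin{corollary}
Each of these classes can be tested with $O(\sqrt n/\ve^2+1/\ve^4)$ samples, and
hence with $O(\sqrt n/\ve^2)$ samples when $\ve\ge n^{-1/4}$.
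\end{corollary}

Put $s_i=1$ in the unimodal case and $s_i=\sum_{j\ge i}p_j$ in the MHR case. The
statistical argument uses only one fact about $\cC$:
\[
\text{if }p\in\cC,\text{ then }p=hs\text{ for a unimodal }h:[n]\to[0,1].
\]
To avoid special treatment of heavy elements, we view a sequence $f$ as the step
function $f_{\lceil x\rceil}$ on $(0,n]$, and write $f(J)=\int_Jf$. To sample from
the density $p$, subtract a uniform number in $[0,1)$ from a sample of $p$.

Let $\delta=\ve/4000$, and let $b$ be the least positive integer with
\begin{equation}\label{eq:b}
\delta b\ge6+4\ln(2bn).
\end{equation}
Then $b=O(\log(n/\delta)/\delta)$. We first estimate quantiles.

\begin{lemma}\label{lem:quant}
From $O(\log^2(n/\delta)/\delta^3)$ samples of an arbitrary $p$, one can compute
consecutive intervals $J_1,\dots,J_b$ partitioning $(0,n]$ and a positive
sequence $\hat s$ such that, with probability at least $0.99$,
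\begin{equation}\label{eq:good}
p(J_j)=e^{\pm\delta}/b\ \text{ for all }j,\qquad
\hat s=e^{\pm\delta}s\ \text{ outside }J_b .
\end{equation}
\end{lemma}

Our hypothesis is the density $q$ equal to $c_j\hat s$ on $J_j$, where
$c_j=1/(b\,\hat s(J_j))$. Thus $q(J_j)=1/b$, and in the unimodal case $q$ is the
equal-mass histogram. Its relative error bars are
\[
w_j=\min\big\{1,\ |\ln(c_{j+1}/c_{j-1})|+7\delta\big\}\quad(2\le j\le b-2),
\qquad w_1=w_{b-1}=w_b=1 .
\]

\begin{lemma}\label{lem:band}
Suppose that $p\in\cC$ and \eqref{eq:good} holds. Then
\begin{enumerate}
\item[(a)] $\sum_jw_j\le12\delta b$;
\item[(b)] for all but at most three of the $j$ with $w_j<1$, we have
$|p-q|\le2w_jq$ on $J_j$;
\item[(c)] $\|p-q\|_1\le40\delta$.
\end{enumerate}
\end{lemma}

Let $q^\circ$ be the distribution of $\lceil X\rceil$ for $X\sim q$. We need its
distance to the class, $\Delta=\inf_{f\in\cC}\|q^\circ-f\|_1$, only roughly.

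\begin{lemma}\label{lem:dist}
For each of the three classes named in Theorem~\ref{thm:shape}, a number $M$ with
$\Delta/2\le M\le\Delta+2\delta$ can be computed in time $\poly(n,1/\delta)$.
\end{lemma}

For other classes we take $M=\Delta$, which costs no samples. The three lemmas
are proved in Appendix~\ref{app:shape}.

\begin{algorithm}[h]
\caption{Shape test}\label{alg:shape}
\begin{algorithmic}[1]
\State Compute $J_j$, $q$, $w_j$ and $M$. \reject{} if $\sum_jw_j>12\delta b$ or
$M>\ve/2$.
\State Mark each $J_j$ with $w_j<1$ independently with probability $1/20$.
\State Define $\tilde p$ as follows: draw from $p$, and if the point falls in an
unmarked $J_j$, redraw it from $q$ conditioned on $J_j$.
\State Run the box test on $\tilde p$ and $q$, with $e=2w_jq$ on $J_j$ and
$\eta=24\delta$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The integers and the endpoints of the $J_j$ cut $(0,n]$ into at most $n+b$
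pieces, on each of which $\tilde p$, $q$ and $e$ are constant. These pieces are
the domain for the box test. After Step~1 we have
$\|e\|_1=2\sum_jw_j/b\le\eta$, so Corollary~\ref{cor:box} applies, and the sample
and time bounds follow. Assume from now on that \eqref{eq:good} holds.

Suppose $p\in\cC$. Step~1 does not reject, by Lemma~\ref{lem:band}(a) and because
$M\le42\delta$ by Lemma~\ref{lem:band}(c). With probability at least $17/20$, no
exception in Lemma~\ref{lem:band}(b) is marked. Then $|\tilde p-q|\le e$ on the
marked intervals, where $\tilde p=p$. On the unmarked ones,
$\tilde p=b\,p(J_j)\,q=e^{\pm\delta}q$, so $|\tilde p-q|\le2\delta q\le e$. The
algorithm thus accepts with overall probability at least $0.83$.

Suppose $\dtv(p,\cC)\ge\ve$ and Step~1 does not reject. Then
$\Delta\le2M\le\ve$, so the numbers $d_j=\int_{J_j}|p-q|$ have sum at least
$\|p-q^\circ\|_1\ge\ve$. Each $d_j$ is at most $3/b$. At most $12\delta b$
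indices have $w_j=1$, and they contribute at most $36\delta\le\ve/2$. Let $T$ be
the sum of $d_j$ over the marked intervals. It has mean $\mu\ge\ve/40=100\delta$
and variance at most $3\mu/b\le\delta\mu/2$. By Chebyshev's inequality,
$\Pr[T<\mu/2]\le2\delta/\mu\le0.02$. Otherwise
$\|\tilde p-q\|_1\ge T\ge50\delta\ge2\eta$. The algorithm thus rejects with
overall probability at least $0.96$.
\end{proof}

\section{Testing Independence of Random Variables}

\begin{theorem}
The class of product distributions on $[n_1]\times\dots\times[n_d]$ can be tested
with $O\big(((\prod_\ell n_\ell)^{1/2}+\sum_\ell n_\ell)/\ve^2\big)$ samples and
time.
\end{theorem}

\begin{proof}
We follow~\cite{ADK15}. Draw $m=\lceil100\sum_\ell n_\ell/\ve^2\rceil$ samples,
estimate each marginal by Lemma~\ref{lem:addone} with singleton sets, and let $q$
be the product of the estimates. Then $q$ belongs to the class. If $p$ is a
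product, the estimates are independent and $1+\chi^2$ factors over the
coordinates, so
$1+\E\chi^2(p,q)\le\prod_\ell(1+n_\ell/m)\le e^{\ve^2/100}$. Markov's inequality
and Theorem~\ref{thm:class} finish the proof.
\end{proof}

\section{Lower Bounds}

We use Paninski's random perturbation~\cite{Pan08} with the usual second moment
method. Some restrictions on the parameters are necessary; for instance, every
distribution on two points is unimodal.

\begin{theorem}\label{thm:lower}
There are absolute constants $\ve_0>0$ and $n_0$ such that, for $\ve\le\ve_0$,
testing each of the following requires $\Omega(\sqrt N/\ve^2)$ samples, where $N$
is the size of the domain:
\begin{itemize}
\item monotonicity on $[n]^d$, for $n\ge n_0$;
\item unimodality, log-concavity, or MHR on $[n]$, for $n\ge n_0$;
\item independence on $[n_1]\times\dots\times[n_d]$, for $d\ge2$ and
$n_1,n_2\ge2$.
\end{itemize}
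\end{theorem}

Take $g\in\cC$ with $g\ge1/(3N)$ everywhere, and $k\ge N/9$ disjoint blocks of
four points. Let $\psi_t$ be $+1$ on two points of block $t$, $-1$ on the other
two, and $0$ elsewhere. With $\alpha=200\ve\le1/12$, define the distributions
\[
p_z=g+\frac\alpha N\sum_{t=1}^kz_t\psi_t,\qquad z\in\{-1,1\}^k .
\]

\begin{lemma}\label{lem:far}
In each case of Theorem~\ref{thm:lower}, one can choose $g$ and the $\psi_t$ so
that $\|p_z-f\|_1\ge\alpha/100=2\ve$ for all $z$ and all $f\in\cC$.
\end{lemma}

The choices are given in Appendix~\ref{app:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $P$ be the law of $m$ samples from $p_z$, for a uniformly random $z$. Put
$\beta_t=(\alpha/N)^2\sum_x\psi_t(x)^2/g(x)\le12\alpha^2/N$. For independent
uniform $z,z'$,
\[
1+\chi^2(P,g^{\otimes m})=\E\Big(1+\sum_tz_tz'_t\beta_t\Big)^m
\le\prod_t\cosh(m\beta_t)\le e^{18m^2\alpha^4/N},
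\]
using $\cosh x\le e^{x^2/2}$ and $k\le N/4$. If a tester uses $m$ samples, then
$\|P-g^{\otimes m}\|_1\ge2/3$ by Lemma~\ref{lem:far}. By~\eqref{eq:cs}, this
forces $m=\Omega(\sqrt N/\alpha^2)$.
\end{proof}

\appendix

\section{Details on Testing Monotonicity}\label{app:mono}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Let $\pi(x)$ be the least element of the interval containing $x$, so that
$x\le(1+\gamma)\pi(x)$. Every non-increasing $f\ge0$ on $[n]$ satisfies
\[
\sum_xf(\pi(x))\le(1+\gamma)\sum_xf(x).
\]
Indeed, $f$ is a non-negative combination of indicators of prefixes $[t]$, and at
most $(1+\gamma)t$ points have $\pi(x)\le t$. Now apply this inequality in each
coordinate of $\sum_I|I|\max_Ip=\sum_xp(\pi(x_1),\dots,\pi(x_d))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:addone}]
We have
\[
\sum_{x\in I}\frac{p_x^2}{q_x}\le(m+k)\,|I|\max_Ip\cdot\frac{p(I)}{N_I+1},
\qquad
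\E\frac{p(I)}{N_I+1}=\frac{1-(1-p(I))^{m+1}}{m+1}\le\frac1m ,
\]
where the identity follows from
$\binom m\ell/(\ell+1)=\binom{m+1}{\ell+1}/(m+1)$. Sum over $I$.
\end{proof}

\section{Details on the Shape Test}\label{app:shape}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
Let $k=\lceil C\ln(bn)/\delta^2\rceil$ for a large constant $C$. Draw $bk-1$
points from the density $p$, and cut $(0,n]$ at the points of rank
$k,2k,\dots,(b-1)k$. The distribution function of $p$ maps the sample to
independent uniform points, whose $bk$ spacings are exchangeable. So each
$p(J_j)$ is distributed as the $k$th smallest of $bk-1$ uniform points, and
\[
\Pr[p(J_j)\le t]=\Pr[\mathrm{Bin}(bk-1,t)\ge k].
\]
The Chernoff bound at $t=e^{-\delta}/b$ and $t=e^{\delta}/b$ shows that
$p(J_j)=e^{\pm\delta}/b$ except with probability $O(e^{-\Omega(k\delta^2)})$.

In the unimodal case take $\hat s=1$. In the MHR case let $\hat s_i$ be the
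larger of $1/(2b)$ and the fraction of points exceeding $i-1$. If
$s_i\ge1/(2b)$, the expected number of these points is at least $k/3$, so
$\hat s_i=e^{\pm\delta}s_i$ except with probability
$O(e^{-\Omega(k\delta^2)})$. Take a union bound over these at most $b+n$ events,
and note that $s\ge p(J_b)\ge1/(2b)$ outside $J_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
For $j<b$, let $a_j=p(J_j)/s(J_j)$, which is a weighted average of $h$ over
$J_j$. By~\eqref{eq:good} and $s(J_j)\le n$,
\[
\frac1{2bn}\le a_j\le1,\qquad c_j=e^{\pm2\delta}a_j .
\]
Let $J_{j^*}$ contain a mode of $h$. Call $j$ \emph{regular} if $2\le j\le b-2$
and $|j-j^*|\ge2$. At most six indices are not regular, and at most three of
those have $w_j<1$. For regular $j$, put $\lambda_j=|\ln(a_{j+1}/a_{j-1})|$. Then
\begin{equation}\label{eq:w}
\min\{1,\lambda_j+3\delta\}\le w_j\le\lambda_j+11\delta .
\end{equation}

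(a) The $a_j$ are monotone on each side of $j^*$, so on each side the sum of the
$\lambda_j$ telescopes to at most $2\ln(2bn)$. By \eqref{eq:w} and \eqref{eq:b},
$\sum_jw_j\le6+4\ln(2bn)+11\delta b\le12\delta b$.

(b) Let $j$ be regular with $w_j<1$. Since $h$ is monotone on
$J_{j-1}\cup J_j\cup J_{j+1}$, both $a_j$ and the values of $h$ on $J_j$ lie
between $a_{j-1}$ and $a_{j+1}$. Hence, on $J_j$,
\[
\Big|\ln\frac pq\Big|
=\Big|\ln\Big(\frac h{a_j}\cdot\frac{a_j}{c_j}\cdot\frac s{\hat s}\Big)\Big|
\le\lambda_j+3\delta\le w_j .
\]
Now use $|e^t-1|\le2|t|$ for $|t|\le1$.

(c) Every interval contributes at most $3/b$ to $\|p-q\|_1$. By (b), all but
three contribute at most $3w_j/b$. The total is at most
$36\delta+9/b\le40\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Let $\rho=\delta/n^2$. Let $G$ consist of $0$ and the numbers
$e^{-\ell\rho}\ge\delta/(3n)$ for integers $\ell\ge0$, so that
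$|G|=\poly(n,1/\delta)$. We can round a sequence $g\in[0,1]^n$ into $G^n$, moving
each entry by at most $\delta/n$ and keeping its shape.
\begin{itemize}
\item If $g$ is unimodal, round each entry down.
\item If $g$ is log-concave, replace the entries below $\delta/n$ by $0$. The
others form an interval. On it, round the first value of $\ln g$ and each
increment of $\ln g$ down to a multiple of $\rho$. The increments remain
non-increasing, and each $\ln g_i$ drops by at most $n\rho=\delta/n$. If $g$ is
non-increasing with $g_1=1$, the same holds after rounding.
\end{itemize}

For the unimodal and log-concave classes, a \emph{candidate} is a non-zero
sequence in $G^n$ of that shape. For the MHR class, a candidate is a sequence
$(g_i-g_{i+1})_{i\in[n]}$, where $g\in G^n$ is non-increasing and log-concave,
$g_1=1$ and $g_{n+1}=0$. Let $M$ be the least $\ell_1$ distance from $q^\circ$ to
a candidate.

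Rounding $f\in\cC$, or its tail sums in the MHR case, gives a candidate within
$2\delta$ of $f$. So $M\le\Delta+2\delta$. Conversely, the best candidate has
total mass within $M$ of $1$, and normalizing it gives a member of $\cC$. So
$\Delta\le2M$. Finally, once we guess the mode and the two ends of the support of
the sequence in $G^n$, each constraint and each term of the cost involves at most
three consecutive entries. Dynamic programming over the states
$(i,g_i,g_{i+1})$ therefore computes $M$.
\end{proof}

\section{Details of the Lower Bounds}\label{app:lower}

We prove Lemma~\ref{lem:far} class by class.

\paragraph{Monotone, unimodal and log-concave distributions.}
Let $g$ be uniform. Take $k=\lfloor n/4\rfloor N/n$ blocks, each a run of four
consecutive points in the first coordinate, with alternating signs. In every
block $p_z$ has both a rise and a fall of size $2\alpha/N$. So a function that is
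monotone on the block differs from $p_z$ there by at least $2\alpha/N$ in
$\ell_1$. Each $f\in\cC$ is monotone on all blocks but at most one. Hence
$\|p_z-f\|_1\ge2\alpha(k-1)/N\ge\alpha/9$.

\paragraph{Product distributions.}
Let $g$ be uniform. Take as blocks at least $N/9$ disjoint $2\times2$ squares in
the first two coordinates, with checkerboard signs. Then $p_z$ has a uniform
marginal on the first coordinate, and a uniform joint marginal on the others. If
$f$ is a product, each of its two corresponding marginals is within
$\|f-p_z\|_1$ of uniform, so $\|f-g\|_1\le2\|f-p_z\|_1$. Hence
$3\|f-p_z\|_1\ge\|p_z-g\|_1\ge4\alpha/9$.

\paragraph{MHR distributions.}
Write $s_i(f)$ for the tail sums of $f$. Let $g$ have
$s_i(g)=(1-1/n)^{i-1}\ge1/3$ for $i\in[n]$, so that its hazard rate is $1/n$ on
$[n-1]$. Take $\lfloor(n-1)/4\rfloor$ runs of four points in $[n-1]$, with
alternating signs. Suppose that $f$ is MHR and $\|f-p_z\|_1<\alpha/100$. Then
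some block contributes at most $\alpha/n$ to this distance. Choose $i,i+1$ in
that block where the perturbation changes from positive to negative. Since
$g_i-g_{i+1}=g_i/n$,
\[
f_i-f_{i+1}\ge\frac{g_i}n+\frac\alpha n .
\]
On the other hand, $f_i\le g_i+2\alpha/n\le(1+6\alpha)g_i$, and
$s_i(f)\ge s_i(g)-2\alpha\ge(1-6\alpha)s_i(g)$. The MHR property gives
$f_{i+1}\ge(f_i/s_i(f))(s_i(f)-f_i)$, so
\[
f_i-f_{i+1}\le\frac{f_i^2}{s_i(f)}
\le\frac{(1+6\alpha)^2}{1-6\alpha}\cdot\frac{g_i}n
\le\frac{g_i}n+O\Big(\frac\alpha{n^2}\Big).
\]
The two bounds contradict each other for $n\ge n_0$. \qed

\end{document}
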